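\documentclass[11pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\len}{len}
\newcommand{\one}{\mathbf 1}
\newcommand{\PP}{\mathcal P}
\newcommand{\CC}{\mathcal C}
\newcommand{\tr}{\mathsf T}
\newcommand{\eps}{\varepsilon}
\title{A Superpolynomial Lower Bound on Strategy Length\\ for Water Transport Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Tao and Yang showed that strategies of length $n^{(2+o(1))n}$ generate the
convex hull of the water transport operators of any $n$-vertex graph. We show
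that length $2^{\Omega(n^{1/7})}$ can be necessary, so their theorem has no
polynomial version. We also show that maximizing a linear function over this
convex hull is PSPACE-hard.
\end{abstract}

\section{Introduction}

A \emph{move} on a finite simple graph $G=(V,E)$ is a nonempty set
$S\subseteq V$ inducing a connected subgraph. It acts on a weight function by
giving each vertex of $S$ the mean weight of $S$, and we write $A_S$ for the
matrix of this action. A \emph{strategy} is a finite list
$\sigma=(S_1,\ldots,S_m)$ of moves. Its operator and its length are
\[
 A_\sigma=A_{S_m}\cdots A_{S_1},\qquad |\sigma|=m.
\]
In the water transport problem one is given nonnegative weights $\omega$ and a
target $v$, and seeks a strategy maximizing $(A_\sigma\omega)_v$.

The problem grew out of H\"aggstr\"om's work on the Deffuant
model~\cite{Hag} and was posed by H\"aggstr\"om and Hirscher~\cite{HH}. It is
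NP-hard~\cite{Vil}, and its optimum is always attained~\cite{GHH,Vil}. Gollin
et al.~\cite[Section~6]{GHH} asked how long an optimal strategy has to be. Tao
and Yang~\cite{TY} gave an explicit bound in terms of $n=|V|$, by shortening
the operators themselves. In the other direction, Chen, Tao, and Tao~\cite{CTT}
found trees of maximum degree three on which $n-1$ moves are needed. Extreme
points of related polytopes were examined by Hay, Schiff, and
Fisch~\cite{HSF}. We know of no earlier superpolynomial lower bound for any
linear objective.

\subsection{Main results}

Following~\cite{TY}, put
\[
 \PP_m(G)=\conv\{A_\sigma:|\sigma|\le m\},\qquad
 \PP(G)=\bigcup_{m\ge0}\PP_m(G).
\]
Let $L(n)$ be the least $m$ such that $\PP(G)=\PP_m(G)$ for all $n$-vertex
graphs $G$. The main theorem of~\cite{TY} states that
$L(n)\le n^{(2+o(1))n}$. A polynomial bound on $L(n)$ would place the decision
version of water transport in NP. No such bound holds.

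\begin{theorem}\label{thm:main}
For every $d\ge1$ there is a connected graph $G$ on $O(d^7)$ vertices with
$\PP_{2^d-1}(G)\ne\PP(G)$. Consequently,
\[
 L(n)\ge2^{\Omega(n^{1/7})}.
\]
\end{theorem}

Together with the upper bound, this gives $\log L(n)=n^{\Theta(1)}$.

Linear functions on $\PP(G)$ have a direct meaning. In the \emph{simultaneous
water transport problem}, each vertex $v$ has its own nonnegative weight
function $\omega_v$, and one strategy must maximize
\begin{equation}\label{eq:sim}
 \sum_{v\in V}(A_\sigma\omega_v)_v .
\end{equation}
Equivalently, the instance on $G$ is drawn at random after the strategy has been
fixed, and we maximize the expected final weight at the target. Since the
entries of $A_\sigma$ sum to $n$, every linear function of $A_\sigma$ has the
form \eqref{eq:sim} up to an additive constant.

\begin{corollary}\label{cor:sim}
There are $n$-vertex instances of the simultaneous water transport problem in
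which every optimal strategy has length $2^{\Omega(n^{1/7})}$.
\end{corollary}

Our second theorem shows that no other kind of short certificate is available
either, unless NP equals PSPACE.

\begin{theorem}\label{thm:pspace}
Given a graph, rational weight functions $\omega_v$, and a rational threshold,
it is PSPACE-hard to decide whether some strategy makes \eqref{eq:sim} at least
the threshold.
\end{theorem}

The graphs and moves in these results are those of the original model, but the
proofs use many weight functions at once. We do not obtain a superpolynomial
bound for a single pair $(\omega,v)$. We also do not decide whether $2^n$ moves
always suffice for such a pair~\cite[Question~6.1]{GHH}.

\subsection{Proof outline}

Theorem~\ref{thm:main} is proved by repeated doubling. We surround a graph with
new vertices and choose an objective that forces a fixed schedule. The schedule
loads the old instance, leaves the old graph free for a while, records the
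result, and erases the old graph exactly. It then loads the instance again, so
an optimal strategy has to solve it twice.

Single moves are forced by the equality case of an inequality of Gollin et al.
Their order is forced by requiring certain entries of the operator to vanish.
The main difficulty is to keep the graph small. We use a few long
\emph{tapes} and many \emph{plain paths}. A bounded number of new plain paths
operates one tape, while one new tape operates many plain paths in parallel.

For Theorem~\ref{thm:pspace}, the same doubling step serves as a universal
quantifier.

\section{Doubling the length of optimal strategies}\label{sec:doubling}

This section describes a class of graphs that is closed under doubling, and
deduces Theorem~\ref{thm:main} from the doubling step.

\subsection{Transfers and tests}

For vertex sets $X$ and $Y$, the \emph{transfer} from $X$ to $Y$ is
\[
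 [X\to Y]=[X\to Y]_\sigma=\one_Y^{\tr}A_\sigma\one_X\ge0 .
\]
We identify a vertex with its singleton. Our graphs come with designated vertex
sets called \emph{inputs} and \emph{outputs}, or collectively \emph{ports}. A
\emph{test} is a rational constant plus a rational linear combination of
transfers from inputs to outputs. By the theorem of Tao and Yang, a test $\Phi$
attains its maximum over all strategies. Let $\len\Phi$ be the least length of
a maximizer.

\subsection{Boards}

For $\nu\ge1$, the \emph{tape} $T_\nu$ consists of a \emph{main path} and a
\emph{side path}, with vertices
\[
 v_x\quad(x\in\mathbb Z,\ |x|\le2\nu)
 \qquad\text{and}\qquad
 u_x\quad(x\in\tfrac12\mathbb Z,\ |x|\le2\nu),
\]
respectively, in order of subscript. The subscript is the \emph{height} of the
vertex. For each even $x$ with $|x|<2\nu$ we add the edges $u_xv_{x-1}$ and
$u_xv_{x+1}$, and call $v_x$ a \emph{cell} and $u_x$ its \emph{bypass}. All
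other vertices of the main path are \emph{gates}.

A \emph{board} is obtained by adding edges to a disjoint union of tapes
$T_1,\ldots,T_N$ and further paths, called \emph{plain}. A plain path may be a
single vertex. The main, side, and plain paths are the \emph{pieces} of the
board, and the even integers in $[-2N,2N]$ are its \emph{sites}. We require the
following.
\begin{enumerate}[label=(B\arabic*)]
\item The vertices of a plain path have real heights, which change by less than
$1/2$ along each edge. The heights of its ends are sites.
\item Each added edge joins an end of a plain path to a cell, or to an end of a
main or side path, of the same height.
\item Each piece has a \emph{label} in $\{1,2,3\}^2$. Labels of adjacent pieces
differ in both coordinates.
\item Every main or side path is both an input and an output. All other ports
are plain paths with one vertex.
\end{enumerate}

\begin{lemma}\label{lem:geometry}
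Fix a tape in a board.
\begin{enumerate}[label=(\alph*)]
\item The main path is a shortest path between its ends. Every such shortest
path uses only vertices of the main path and their bypasses.
\item After all gates of the board are deleted, the side path is the unique
shortest path between its ends.
\end{enumerate}
\end{lemma}

\begin{proof}
Every edge changes the height by at most $1$. Equality holds only on main paths
and on edges between gates and bypasses, and these edges do not join different
tapes. This gives (a). Without the gates, every edge changes the height by at
most $1/2$, with equality only on side paths. This gives (b).
\end{proof}

\subsection{The doubling step}

Besides $N$, we measure a board by three numbers:
\begin{itemize}
\item $r$, the maximum over sites of the number of plain inputs plus the number
of plain outputs at that site;
\item $\lambda$, the largest number of plain paths with an end at one site;
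\item $\mu$, the largest number of vertices whose pieces have the same label.
\end{itemize}
Thus the board has at most $9\mu$ vertices.

\begin{proposition}\label{prop:double}
For every board $G$ and integer $k\ge1$ there is a connected board $G'$ whose
parameters satisfy
\begin{equation}\label{eq:size}
\begin{aligned}
 r'&\le r+C, & \lambda'&\le\lambda+C(r+1),\\
 N'&\le N+C\lambda', & \mu'&\le(1+C/k)\mu+CkN'\lambda',
\end{aligned}
\end{equation}
where $C$ is an absolute constant, and which has the following property. Let
$\Phi_1,\Phi_2$ be tests on $G$ that give equal coefficients to every transfer
from a plain input. Then some test $\Phi'$ on $G'$ satisfies
\[
 \max\Phi'=(k+1)\max\Phi_1+\max\Phi_2,\qquad
 \len\Phi'\ge\len\Phi_1+\len\Phi_2 .
\]
\end{proposition}

The proposition is proved in Sections~\ref{sec:forcing}
and~\ref{sec:construction}.

\subsection{The lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:sim},
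assuming Proposition~\ref{prop:double}]
Start with the board $T_1$, and take as test the transfer from its main path to
its side path. The empty strategy is not a maximizer. Apply the proposition $d$
times, with $k=d$ and $\Phi_1=\Phi_2$. We obtain a board $G$ and a test $\Phi$
with $\len\Phi\ge2^d$. The maximum of $\Phi$ on $\PP_{2^d-1}(G)$ is therefore
smaller than its maximum on $\PP(G)$.

By \eqref{eq:size}, throughout the iteration we have $r=O(d)$,
$\lambda=O(d^2)$, and $N=O(d^3)$. Hence $\mu'\le(1+C/d)\mu+O(d^6)$ at each
step, and the final board has $O(d^7)$ vertices. Intermediate values of $n$ are
reached by adding isolated vertices.
\end{proof}

\section{Forcing moves by linear objectives}\label{sec:forcing}

We now collect the tools that make a test enforce a prescribed schedule. From
here on, $n\ge2$ is the order of the whole graph under consideration, and
\[
 \eps=n^{-3n}.
\]

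\subsection{Chains}

A \emph{chain} is a nonempty subsequence of a strategy in which consecutive
moves intersect. It goes \emph{from $X$ to $Y$} if its first move meets $X$ and
its last move meets $Y$. The moves on such chains are said to lie
\emph{between $X$ and $Y$}. The union of a chain is connected. Moreover,
$[X\to Y]>0$ exactly when $X$ meets $Y$ or some chain goes from $X$ to $Y$.

\begin{lemma}\label{lem:chains}
\begin{enumerate}[label=(\alph*)]
\item Deleting moves that do not lie between $X$ and $Y$ does not change
$[X\to Y]$.
\item If a move between $X$ and $Y$ meets a move between $X'$ and $Y'$, then
$[X\to Y']>0$ or $[X'\to Y]>0$.
\item Every positive transfer is at least $n^{-n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
A move that no chain from $X$ reaches acts on zero entries of the profile
started from $\one_X$. A move from which no chain reaches $Y$ acts on zero
entries when the reversed strategy is applied to $\one_Y$. Each $A_S$ is
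symmetric, and deletion creates no chains, so (a) follows. For (b), follow one
chain up to the earlier of the two moves and the other chain from the later
one. For (c), the least positive entry of a nonnegative profile drops only when
the support grows, and then by a factor of at most $n$.
\end{proof}

\subsection{Transport along shortest paths}

Part (a) of the next lemma, and the product $\rho$ in its proof, are due to
Gollin et al.~\cite[Corollary~1.2 and Proposition~2.1]{GHH}. We go through the
argument in order to extract the near-equality case (b). For one family of
trees, equality is analyzed in \cite[Lemma~1]{CTT}.

\begin{lemma}\label{lem:geodesic}
Let $s\ne t$ be at distance $m-1$ in a graph on at most $n$ vertices. For a
strategy $\sigma$, put $\delta=1/m-[s\to t]$.
\begin{enumerate}[label=(\alph*)]
\item We have $\delta\ge0$.
\item If $\delta<\eps$, then every move between $s$ and $t$ consists of
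vertices on shortest $s$--$t$ paths.
\item If the graph is a path with ends $s,t$, then every entry of $A_\sigma$ is
within $2m^2\delta$ of $1/m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Work in the component of $s$. Let $h$ be the distance from $s$, and put
\[
 \rho(U)=\prod_{x\in U}\frac{h(x)}{h(x)+1}.
\]
Split a connected set $S$ into nonempty parts $P,Q$ of sizes $a,b$. We claim
that
\begin{equation}\label{eq:E}
 E(S,P):=\frac{a\rho(S)+b}{a+b}-\rho(P)\ge0,
\end{equation}
with equality only if $S$ is a path along which $h$ increases and $P$ is its
final segment.

For fixed $S$ and $a$, the value $\rho(P)$ is largest exactly when $P$ carries
the $a$ largest values of $h$. Assume this, and let $\theta\ge1$ be the least of
these values. The values of $h$ on $S$ form an interval of integers, so
\[
 \rho(P)\le\frac{\theta}{\theta+a},\qquad
 \rho(Q)\ge\frac{\theta-b}{\theta}.
\]
Hence $\rho(P)\bigl(a+b-a\rho(Q)\bigr)\le b$, which is \eqref{eq:E}. Equality
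requires $h$ to take each of the values $\theta-b,\ldots,\theta+a-1$ exactly
once on $S$. This proves the claim.

Let $w_i$ be the profile obtained from $\one_s$ after $i$ moves, and put
\[
 \Delta_i(U)=1-\rho(U)-\sum_{x\in U}w_i(x).
\]
Then $\Delta_0\ge0$. If the $i$th move $S$ is contained in $U$ or disjoint from
it, then $\Delta_i(U)=\Delta_{i-1}(U)$. Otherwise, with $a=|S\cap U|$ and
$b=|S\setminus U|$,
\begin{equation}\label{eq:Delta}
 \Delta_i(U)=
 \frac{a\,\Delta_{i-1}(U\cup S)+b\,\Delta_{i-1}(U\setminus S)}{a+b}
 +\rho(U\setminus S)\,E(S,S\cap U).
\end{equation}
By induction,
\begin{equation}\label{eq:set}
 [s\to U]\le1-\rho(U)
\end{equation}
for every strategy and every $U$. Taking $U=\{t\}$ gives (a).

For (b), read the strategy backwards from $U=\{t\}$, replacing $U$ by $U\cup S$
whenever the current move $S$ meets $U$. Initially $\Delta(U)=\delta$. The set
$U$ grows fewer than $n$ times, and by \eqref{eq:Delta} each growth multiplies
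$\Delta(U)$ by at most $n$. So $\Delta(U)<n^{-2n}$ throughout. The last term of
\eqref{eq:Delta} is rational with denominator at most $n^{n+1}$, so it vanishes
at each growth.

While $s\notin U$, this means that $E(S,S\cap U)=0$. Each new vertex is then
joined to $U$ by a path along which $h$ increases, and therefore lies on a
shortest $s$--$t$ path. When $s$ enters $U$, the quantity $\Delta(U)$ is the
weight outside $U$, and it is zero by Lemma~\ref{lem:chains}(c). Thus every
earlier move reached by a chain from $s$ is contained in $U$. This proves (b).

For (c), order the path from $s$ to $t$. Moves preserve nonincreasing vectors.
Hence all entries of $A_\sigma\one_s$ are at least $1/m-\delta$. Let $I_j$ be
the set of the first $j$ vertices. The vector $A_\sigma^{\tr}\one_{I_j}$ is
nonincreasing, has mean $j/m$, and has first entry
$[s\to I_j]\le j/m+m\delta$. All its entries are therefore within $m^2\delta$
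of $j/m$. Subtracting the vectors for $j$ and $j-1$ gives (c).
\end{proof}

\subsection{Penalties}

Let $\CC$ be a nonempty set of strategies and $\Phi$ a test. Tests
$\delta_1,\ldots,\delta_q$ with $|\delta_i|\le n^3$ \emph{force $\CC$ for
$\Phi$} if the following hold.
\begin{enumerate}[label=(F\arabic*)]
\item Every $\delta_i$ vanishes on $\CC$.
\item We have $\delta_i\ge0$ whenever $\delta_1,\ldots,\delta_{i-1}<\eps$.
\item If $\delta_i(\sigma)<\eps$ for all $i$, then there is $\sigma'\in\CC$
with $|\sigma'|\le|\sigma|$ such that each transfer occurring in $\Phi$ differs
on $\sigma$ and $\sigma'$ by at most $n^5\sum_i\delta_i(\sigma)$.
\end{enumerate}
The usual exact penalty argument merges these tests into one.

\begin{lemma}\label{lem:penalty}
In this situation, let $B\ge1$ be an integer bounding the sum of the absolute
values of the coefficients of $\Phi$, and put
\[
 K=n^{3n+9},\qquad \Phi'=\Phi-B\sum_{i=1}^qK^{q-i+1}\delta_i .
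\]
Then $\max\Phi'=\max_{\CC}\Phi$, and every maximizer of $\Phi'$ is at least as
long as some maximizer of $\Phi$ in $\CC$.
\end{lemma}

\begin{proof}
The two tests agree on $\CC$. Suppose that $i$ is the first index with
$\delta_i(\sigma)\ge\eps$. By (F2), the penalty is at least
$BK^{q-i}(K\eps-2n^3)>Bn$. Any two values of $\Phi$ differ by at most $Bn$, so
$\sigma$ does not maximize $\Phi'$. If there is no such index, then (F2) and
(F3) give $\Phi'(\sigma)\le\Phi(\sigma')$, since $K\ge n^5$.
\end{proof}

\subsection{Loose cells}

It is convenient to place cells first and to thread them on tapes afterwards. A
\emph{draft} is a board with additional vertices, called \emph{loose cells}.
Each loose cell lies at a site and is adjacent only to ends of plain paths at
that site. The loose cells are partitioned into \emph{classes}. A class has at
most one member at each site, and its neighbors carry at most two different
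labels. Each class is an input and an output, but a test may not use the
transfer from a class to itself.

The \emph{completion} of a draft is formed as follows. For each class, add the
next tape in the sequence $T_{N+1},T_{N+2},\ldots$, and identify the members of
the class with the cells of the same heights. Attach a one-vertex plain path to
each end of the new main path, and make it an input and an output. Give the
main path a label differing in both coordinates from the labels adjacent to the
class. Then label the side path and the two pendant vertices in accordance with
(B3). The result is a board.

\begin{lemma}\label{lem:completion}
For every test $\Phi$ on a draft there is a test $\Phi'$ on its completion with
$\max\Phi'=\max\Phi$ and $\len\Phi'\ge\len\Phi$.
\end{lemma}

\begin{proof}
Regard $\Phi$ as a test on the completion by replacing each class with its main
path. For a new tape $T_\nu$, let $U$ be the main path and $s,t$ the pendant
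vertices. Let $W$ consist of $s$, $t$, and the side path, and let $O$ be the
complement of $U\cup W$. Summing over the new tapes, put
\[
 \delta_1=\sum\bigl([W\to O]+[O\to W]\bigr),\qquad
 \delta_2=\sum\Bigl(\frac1{4\nu+3}-[s\to t]\Bigr).
\]
Here $\delta_1$ is a test, because $[W\to O]=|W|-[W\to U\cup W]$, and similarly
for $[O\to W]$. The vertices $s,t$, the gates, and the bypasses form a shortest
$s$--$t$ path disjoint from the draft. Let $\CC$ consist of the strategies on
the draft followed by one move on each of these paths. The added moves do not
affect $\Phi$. By Lemma~\ref{lem:penalty}, it suffices to show that
$\delta_1,\delta_2$ force $\CC$.

Condition (F1) is clear, and (F2) follows from Lemmas~\ref{lem:geometry}(a)
and~\ref{lem:geodesic}(a). Suppose that $\delta_1,\delta_2<\eps$, so that
$\delta_1=0$. Discard all singleton moves and fix a new tape. There is a chain
from $s$ to $t$. By Lemma~\ref{lem:geodesic}(b), it uses only $s$, $t$, the
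main path, and the bypasses, so it covers every gate. By
Lemma~\ref{lem:chains}(b), no move between $O$ and $O$ meets $W$ or a gate.
Such a move can therefore meet the tape only in the class.

Delete all moves that do not lie between $O$ and $O$. There is at least one.
For $X,Y\subseteq O$, the transfer $[X\to Y]$ is unchanged. So are
\[
 [U\to Y]=|Y|-[O\to Y],\qquad [X\to U]=|X|-[X\to O].
\]
The deleted moves lie in $U\cup W$, so the chains covering the gates of the
other new tapes survive. We may thus treat the new tapes one after another.
What remains is a strategy on the draft with the same values of all transfers
in $\Phi$. Appending one move per new tape gives (F3).
\end{proof}

\section{The doubling construction}\label{sec:construction}

Fix a board $G$ and an integer $k\ge1$. We build a draft $F$ containing $G$,
together with a schedule of eleven layers of moves. The board $G'$ will be the
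completion of $F$.

\subsection{Ballast and groups}

For an input $X$ of $G$, put $p_X=0$ if $X$ is plain, and
$p_X=\lceil|X|/k\rceil$ otherwise. Add an isolated plain path $B_X$ with
\[
 |B_X|=k(5+p_X)-|X|\le6k .
\]
It has the label of $X$ and lies at the height of one end of $X$. Then add nine
isolated plain paths at height $0$, one for each label. Choose their lengths so
that all nine labels occur on the same number of vertices, and so that this
number is divisible by $k$. A lower bound on these lengths is imposed below.
Call the resulting board $H$.

Each \emph{layer} partitions the pieces of $H$ into \emph{groups}, as follows.
\begin{center}
\begin{tabular}{ll}
\toprule
layers & groups\\
\midrule
$1,6,11$ & each output alone; the other pieces by first coordinate of the label\\
$2,7$ & by first coordinate\\
$3,8$ & by label\\
$4,9$ & by second coordinate\\
$5,10$ & $\{X,B_X\}$ for each input $X$; the other pieces by second coordinate\\
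\bottomrule
\end{tabular}
\end{center}
By (B3), no two pieces in a group are adjacent.

\subsection{Lines and tasks}

For each plain input $X$ add a one-vertex plain path $\hat X$, and for each
plain output $Y$ add a one-vertex plain path $\check Y$, in each case at the
same site. These \emph{storage vertices} are the only vertices outside $H$ that
are used in more than one layer.

For each group of each layer we form a list of paths, each starting at the site
where the previous one ends.
\begin{enumerate}[label=(\roman*)]
\item For an output $Y$ in layer $1$, $6$, or $11$, the list is $(\check Y,Y)$
if $Y$ is plain, and $(Y)$ otherwise.
\item For an input $X$ in layer $5$ or $10$, the list is $(\hat X,B_X,X)$ if
$X$ is plain. Otherwise it is $(P,B_X,X)$, where $P$ is a new plain path with
$p_X$ vertices.
\item For any other group, view its pieces as edges of a multigraph on the
sites. Join each pair of consecutive sites by one or two new six-vertex plain
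paths, choosing from left to right so that all degrees become even. Add one new
plain path at height $0$, the \emph{pad}, and list the paths along an Euler
tour.
\end{enumerate}
Attach a new one-vertex plain path, called a \emph{cap}, to each end of each
main or side path in the list. Join consecutive plain paths, caps included,
through a new loose cell. Finally, attach a new loose cell at either end of the
list, unless that end is a cap. We obtain an induced path $L$, the \emph{line}
of the group, with ends $s_L,t_L$. Its caps and loose cells are its
\emph{control vertices}. The lines of one layer are disjoint and cover $H$.

Choose the lengths of the pads so that the following hold.
\begin{enumerate}[label=(P\arabic*)]
\item Within each of the layers $8$ and $9$, all lines have the same size.
\item Each line in layer $5$ or $10$ has exactly $k$ times as many vertices in
$H$ as outside $H$.
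\end{enumerate}
The lines in (ii) satisfy (P2) already, having $5+p_X$ vertices outside $H$.
The other groups of layers $5$ and $10$ have sizes divisible by $k$. So (P2)
can be met once each of the nine paths added to $H$ is at least $k$ times as
long as the part outside $H$ of any line in (iii) with a one-vertex pad.

Next we collect lines into \emph{tasks}. Two lines from (i) or (ii) belong to
the same task if they are in the same layer and their ports have the same label
and the same kind (main, side, or plain). Each line from (iii) is a task by
itself. The number of tasks is bounded by an absolute constant, and distinct
lines of a task are nonadjacent. Write $C_a$ for the set of control vertices of
the task $a$.

Label the new plain paths in accordance with (B3), which restricts only the
caps. Split the loose cells of each task into as few classes as possible,
keeping the vertices $s_L$, the vertices $t_L$, and the remaining cells in
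separate classes. The plain inputs of the new graph are the caps and the
vertices $\hat X$. Its plain outputs are the caps and the vertices $\check Y$.
The plain ports of $G$ cease to be ports. This defines the draft $F$.

\subsection{Forcing the schedule}

Call a strategy on $F$ \emph{regular} if it has the following form. It performs
the layers in order, each line once and as a single move. Every other move
avoids the control vertices and is made in one of the gaps $0,\ldots,11$, where
\emph{gap $i$} follows layer $i$ and gap $0$ precedes layer $1$. Outside the
gaps $0,5,10,11$, such a move is contained in a single piece.

\begin{lemma}\label{lem:schedule}
A bounded number of tests on $F$ force the set of regular strategies, for every
test $\Phi$.
\end{lemma}

\begin{proof}
Let $a,b$ be distinct tasks in layers $i,j$. Call the ordered pair $(a,b)$
\emph{forbidden} if $j\le i$, or if $j=i+1\notin\{6,11\}$ and no piece of $H$
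belongs to both tasks. Call $a,b$ \emph{independent} if both $(a,b)$ and
$(b,a)$ are forbidden.

The pieces of $H$ in a task have a common first coordinate in layers $1$--$3$,
$6$--$8$, and $11$. They have a common second coordinate in layers $3$--$5$ and
$8$--$10$. Thus (B3) gives:
\begin{itemize}
\item[($*$)] If $R,R'$ are adjacent pieces of $H$, then the task of $R$ in
layer $i$ is independent of the task of $R'$ in layer $i$. If
$i\notin\{1,6,11\}$, it is also independent of the task of $R'$ in layer $i-1$.
\end{itemize}

The first test is the sum of $[C_a\to C_b]$ over all forbidden pairs. It is
followed by one test $\delta_a$ for each task $a$, in order of layers. In layers
$1,6,11$, the tasks of main paths come first and those of side paths next. For
these two kinds of task, put
\begin{equation}\label{eq:task}
 \delta_a=\sum_{L\in a}\delta_L,\qquad
 \delta_L=\frac1{|L|}-[s_L\to t_L].
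\end{equation}
This is a test because $s_L,t_L$ are caps. For every other task, put
\[
 \delta_a=\sum_{L\in a}\frac1{|L|}
 -\bigl[\{s_L:L\in a\}\to\{t_L:L\in a\}\bigr].
\]
A regular strategy has no chain from a line to another line of the same or an
earlier layer. Across a gap other than $5$ or $10$, a chain joins two lines of
consecutive layers only if they share a piece of $H$. Hence (F1) holds.

\emph{Covering the lines.} Suppose that the first test is less than $\eps$, and
therefore zero. Call a move between $C_a$ and $C_a$ an \emph{$a$-move}, and let
$V_a$ be the union of the $a$-moves. For $b\ne a$, the set $V_a$ avoids $C_b$,
since at least one of $(a,b)$ and $(b,a)$ is forbidden. If $a,b$ are
independent, then $V_a\cap V_b=\varnothing$ by Lemma~\ref{lem:chains}(b). We go
through the remaining tests in order, assuming each time that the earlier ones
are less than $\eps$. We verify (F2), and show that each $V_a$ covers the lines
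of $a$.

Let $L$ be the line of a main path in layer $1$, $6$, or $11$, with task $a$.
The moves between $s_L$ and $t_L$ are $a$-moves. They therefore lie in the
subgraph formed by $H$ and the pendant caps of $a$, in which $L$ is a shortest
path by Lemma~\ref{lem:geometry}(a). Lemmas~\ref{lem:chains}(a)
and~\ref{lem:geodesic} give $\delta_L\ge0$. If $\delta_a<\eps$, then a chain
from $s_L$ to $t_L$ exists and uses only $L$ and its bypasses. So $V_a$ contains
every gate of $L$, and for each cell of $L$ it contains the cell or its bypass.

Now let $L$ be the line of a side path in the same layer, with task $b$. The
$b$-moves lie in $H$ together with the caps of $b$, and they avoid all gates.
By Lemmas~\ref{lem:geometry}(b) and~\ref{lem:geodesic}, we have
$\delta_L\ge0$, and $\delta_b<\eps$ implies $L\subseteq V_b$. The bypasses are
then excluded from the sets $V_a$ of the previous paragraph. So those sets cover
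their lines as well.

Let $a$ be any other task. Every piece of $H$ adjacent to a piece of $a$ in $H$
is already covered by a task independent of $a$. Outside layers $1,6,11$ this
follows from ($*$), applied to the previous layer. In those three layers it
holds because the pieces of $a$ are plain, so that their neighbors in $H$ lie on
tapes. All remaining neighbors of the lines of $a$ are control vertices of
other tasks. Thus every chain from $C_a$ to $C_a$ stays inside one line of $a$.
It follows that \eqref{eq:task} holds for $a$ too, with each $\delta_L\ge0$. If
$\delta_a<\eps$, then each line of $a$ carries a chain between its ends and is
covered. This proves (F2).

\emph{Contracting the lines.} Suppose now that all the tests are less than
$\eps$. All lines are covered. By ($*$), the argument just given shows for
\emph{every} task $a$ that each chain from $C_a$ to $C_a$ stays inside one of
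its lines.

Fix $L\in a$, and let $M$ be the set of $a$-moves in $L$. Every move on a chain
joining two members of $M$ belongs to $M$. Reorder the strategy into three
blocks: the moves outside $M$ not reached by a chain from a member of $M$, then
$M$, then the rest. This preserves the order of every intersecting pair of
moves, and hence the operator. By Lemmas~\ref{lem:chains}(a)
and~\ref{lem:geodesic}(c), the product of the block $M$ differs from $A_L$ by at
most $2n^2\delta_L$ in each entry. In particular, it is positive on $L\times L$.

Replace this block by the single move $L$. The other factors are doubly
stochastic, so each entry of the operator changes by at most $2n^2\delta_L$.
Outside the block, the supports of all nonnegative forward and reversed
profiles are unchanged. Thus zero transfers remain zero, and the sets $M$
belonging to other lines are unchanged. After all lines have been treated, the
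strategy is no longer than before, and each transfer has changed by at most
$2n^4\sum_a\delta_a$. Every move meeting $C_a$ is an $a$-move. So each line now
occurs once, and no other move contains a control vertex.

\emph{Sorting the other moves.} The lines through any piece occur in order of
layers, because forbidden transfers vanish. Let $S$ be a move that is not a
line. It lies in $H$ or in a single new plain path. For each piece $R$ that it
meets, let $i(R)$ be the layer of the last line through $R$ before $S$, or $0$
if there is none.

Suppose that $S$ meets adjacent pieces $R,R'$ of $H$, with $i(R)\ge i(R')$.
Unless $i(R)=i(R')\in\{0,5,10,11\}$, there is a chain consisting of the line of
$R$ in layer $i(R)$, the move $S$, and the line of $R'$ in layer $i(R')+1$. By
($*$), the corresponding pair of tasks is forbidden, a contradiction. Since $S$
is connected, all pieces that it meets have the same index $i$, and we assign
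$S$ to gap $i$. Sorting the moves by layer and gap preserves the order of
intersecting moves and yields a regular strategy. This proves (F3).
\end{proof}

\subsection{Erasing and reloading}

In a regular strategy, let $\sigma_1$ and $\sigma_2$ consist of the moves inside
$G$ made in gaps $5$ and $10$, respectively. Every pair of strategies on $G$
arises in this way.

\begin{lemma}\label{lem:copy}
Let $X$ be an input and $Y$ an output of $G$. On regular strategies,
\[
 (k+1)[X\to Y]_{\sigma_1}+[X\to Y]_{\sigma_2}
\]
agrees with a test on $F$. If $X$ is not plain, the same is true of each of the
two terms.
\end{lemma}

\begin{proof}
Start with weight $1$ at a single vertex and $0$ elsewhere. If $X$ is plain,
this vertex is $\hat X$. Otherwise it is a cap of the line of $X$ in layer $5$
or in layer $10$. Outside gaps $5$, $10$, and $11$, the profile is constant on
every piece, so moves within a piece have no effect there.

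The profile vanishes on $H$ until layer $5$. After that layer it equals
$x_1\one_X$ on $G$, for a number $x_1$ given below. Whatever $\sigma_1$ does,
after layer $7$ the weight of a vertex of $H$ depends only on the first
coordinate of its label. The nine groups of layer $8$ have equal size, so by
(P1) this layer multiplies all weights on $H$ by a common factor. Each line of
layer $9$ contains equally many vertices of $H$ with each first coordinate. By
(P1) again, all lines of layer $9$ receive the same weight $\kappa$. By (P2),
the profile on $G$ after layer $10$ is
\[
 \gamma\one+x_2\one_X,\qquad \gamma=\frac{k}{k+1}\,\kappa .
\]

Let $\theta$ be the reciprocal of the size of the line of $X$ in layer $5$ or
$10$. Then
\[
 (x_1,x_2)=(\theta,\theta^2),\qquad(\theta,0),\qquad(0,\theta)
\]
when the starting vertex is $\hat X$, a cap in layer $5$, or a cap in layer
$10$, respectively. The total weights on $Y$ after gaps $5$ and $10$ are
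\[
 y_1=x_1[X\to Y]_{\sigma_1},\qquad
 y_2=x_2[X\to Y]_{\sigma_2}+\gamma|Y| .
\]

If $Y$ is plain, its lines in layers $1,6,11$ have five vertices, and
$\check Y$ ends with weight $y_1/25+y_2/5$. Otherwise the caps of its lines in
layers $6$ and $11$ end with weights $y_1/(|Y|+2)$ and $y_2/(|Y|+2)$. Every
control vertex of layer $9$ ends with weight $\kappa$. In either case, a linear
combination of final weights on outputs of $F$, with coefficients depending
only on $Y$, equals
\[
 y_1+5(y_2-\gamma|Y|)=x_1[X\to Y]_{\sigma_1}+5x_2[X\to Y]_{\sigma_2}.
\]
For plain $X$ we have $5\theta=1/(k+1)$, which gives the first assertion. For
other $X$, the two choices of cap give the two terms separately.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:double}]
By Lemma~\ref{lem:copy}, some test on $F$ equals
$(k+1)\Phi_1(\sigma_1)+\Phi_2(\sigma_2)$ on regular strategies. A regular
strategy maximizes it exactly when each $\sigma_i$ maximizes $\Phi_i$, and its
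length is then at least $\len\Phi_1+\len\Phi_2$. Lemmas~\ref{lem:schedule},
\ref{lem:penalty}, and~\ref{lem:completion} now give the required test $\Phi'$
on the completion $G'$ of $F$. The lines of layers $2$ and $4$ connect all of
$H$, so $G'$ is connected.

It remains to prove \eqref{eq:size}. The numbers $r',\lambda',N'$ do not depend
on the lengths of the plain paths. At an old site, the plain ports of $G'$ are
at most $r$ storage vertices, each only an input or only an output, and at most
$22$ caps. A new site has one plain path. Hence $r'\le r+44$. Each site gains
$O(r+1)$ plain paths, which gives the bound on $\lambda'$. A task has at most
$2\lambda'$ loose cells at any site, and each of them has at most two neighbors.
So $O(\lambda')$ classes suffice, which gives the bound on $N'$.

With a one-vertex pad, a line from (iii) has $O(N'\lambda')$ vertices outside
$H$. We can therefore arrange that each label occurs on $\mu+O(kN'\lambda')$
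vertices of $H$. By (P2), layers $5$ and $10$ add at most $2|V(H)|/k$ vertices.
The other layers, with pads as short as possible, add $O(N'\lambda')$ vertices,
and so do the new tapes. This gives the bound on $\mu'$.
\end{proof}

\begin{remark}\label{rem:form}
We record four features of these proofs for the next section.
\begin{enumerate}[label=(\alph*)]
\item A transfer $[X\to Y]$ from a plain input is replaced by a combination of
transfers from $\hat X$, with coefficients that do not depend on $X$.
\item No other term of $\Phi'$ is a transfer from a storage vertex.
\item One penalty serves all tests with a given coefficient bound $B$.
\item All constructions take polynomial time. Over a common denominator, each
adds $O(n\log n)$ bits to the coefficients.
\end{enumerate}
\end{remark}

\section{PSPACE-hardness}\label{sec:pspace}

We reduce from quantified 3-CNF formulas, whose truth problem is
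PSPACE-complete~\cite{SM}. Write $\mathrm{NAE}$ for the predicate ``not all
equal.'' By the standard identity
\[
 a\vee b\vee c\iff
 \exists u\ \bigl(\mathrm{NAE}(a,b,u)\wedge\mathrm{NAE}(\neg u,c,0)\bigr),
\]
we may take the formula to be $Q_1x_1\cdots Q_dx_d\,\psi$, where $\psi$ is a
conjunction of NAE triples of literals and zeros. Adding dummy occurrences that
belong to no triple, we may assume that every literal has exactly $m\ge1$
occurrences.

For $j=d,d-1,\ldots,0$ we construct a board with a plain input at site $0$ for
each occurrence of a literal of $x_1,\ldots,x_j$. We also construct a test
$\Psi$ using no transfer from these inputs, and coefficients $c_Y$ indexed by
the outputs. For an assignment $\xi$ of $x_1,\ldots,x_j$, put
\[
 \Lambda(X)=\sum_Yc_Y[X\to Y],\qquad
 \Phi_\xi=\Psi+\sum_{o\text{ true under }\xi}\Lambda(o),
\]
where $o$ runs over these occurrences. We maintain the following property.
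\begin{itemize}
\item[($\dagger$)] For every $\xi$ we have $\max\Phi_\xi\le0$, with equality
exactly when $Q_{j+1}x_{j+1}\cdots Q_dx_d\,\psi$ holds under $\xi$.
\end{itemize}

\subsection{Evaluating the formula}

For $j=d$, take a draft without tapes. Each occurrence, including each zero, is
a one-vertex plain path that is both an input and an output. All have the same
label. For each triple add a loose cell $z$, forming its own class and adjacent
to the three occurrences. Let $Z$ be the resulting star. Summing over triples,
put
\[
 \Lambda(X)=\sum\bigl([X\to z]-\tfrac14[X\to Z]\bigr),
\]
and let $\Psi$ be $-1/4$ times the number of triples.

Suppose that $i$ leaves of a star have weight $1$ and its other vertices have
weight $0$. The largest reachable weight at the center is $1-2^{-i}$. The upper
bound is \eqref{eq:set} for the reversed strategy, and it is attained by
averaging with these leaves in turn. So the star contributes
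$1-2^{-i}-(i+1)/4$ to $\max\Phi_\xi$. For $i=0,1,2,3$ this is
$-\tfrac14,\,0,\,0,\,-\tfrac18$. Lemma~\ref{lem:completion} now gives a board
satisfying ($\dagger$).

\subsection{Eliminating a quantifier}

Suppose that ($\dagger$) holds for some $j\ge1$ on a board $G$. Form a draft by
adding two paths $L^+$ and $L^-$ at site $0$. The path $L^+$ passes first
through a new plain vertex $p^+$, and then through the $m$ occurrences of
$x_j$. It has a new loose cell between consecutive plain vertices, and new loose
cells $s^+,t^+$ at its beginning and end. Define $L^-$ in the same way for
$\neg x_j$. If $Q_j$ is existential, identify $p^+$ with $p^-$. Each path has
$2m+3$ vertices, and each loose cell is its own class.

Let $\CC$ be the following set of strategies. First average exactly one of
$L^+,L^-$ if $Q_j$ is existential, or both if it is universal. Then perform any
strategy on $G$.

\begin{lemma}\label{lem:choice}
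Two tests force $\CC$ for every test in which all transfers start at $s^+$, at
$s^-$, or outside $L^+\cup L^-$.
\end{lemma}

\begin{proof}
Let $C^\pm$ be the set of loose cells of $L^\pm$, and let $U$ be the union of
the tapes. With $e=1$ in the existential case and $e=2$ in the universal case,
put
\begin{align*}
 \delta_1&=[U\to C^+\cup C^-]+[C^+\to C^-]+[C^-\to C^+],\\
 \delta_2&=\frac e{2m+3}-[s^+\to t^+]-[s^-\to t^-].
\end{align*}
Both vanish on $\CC$. Suppose that $\delta_1<\eps$, so that $\delta_1=0$, and
discard singleton moves. A move from which a chain reaches $C^+\cup C^-$ avoids
the tapes. By (B2), all such moves lie in $L^+\cup L^-$. They can be brought to
the front, and the remaining moves form a strategy on $G$.

Each front move contains a loose cell, so it meets exactly one of $C^+,C^-$ and
lies in the corresponding path. By Lemma~\ref{lem:chains}(b), front moves in
$L^+$ are disjoint from those in $L^-$. In the existential case, only one of
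the two families can use $p^+=p^-$. Hence at most $e$ of the transfers in
$\delta_2$ are positive, and $\delta_2\ge0$ by Lemma~\ref{lem:geodesic}(a).

If $\delta_2<\eps$, exactly $e$ of them are positive. On each corresponding
path, replace the front moves by the complete average. By
Lemma~\ref{lem:geodesic}(c), every transfer changes by at most $2n^4\delta_2$
in total. If there is another path, its first vertex lies in no move, so its
front moves can be deleted without affecting the test. This gives (F3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pspace}]
Consider a strategy in $\CC$. If it averages $L^\pm$, then
$(2m+3)\Lambda(s^\pm)$ is the sum of $\Lambda(o)$ over the occurrences $o$ on
$L^\pm$, evaluated for the part of the strategy in $G$. Otherwise
$\Lambda(s^\pm)=0$. Transfers from inputs outside the two paths are those of
the part in $G$.

If $Q_j$ is existential, replace $\Psi$ by
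\[
 \Psi+(2m+3)\bigl(\Lambda(s^+)+\Lambda(s^-)\bigr),
\]
and apply Lemmas~\ref{lem:choice}, \ref{lem:penalty},
and~\ref{lem:completion}. For an assignment $\xi$ of $x_1,\ldots,x_{j-1}$, the
new maximum is the larger of $\max\Phi_{(\xi,1)}$ and $\max\Phi_{(\xi,0)}$.

If $Q_j$ is universal, apply the same lemmas with $\Psi$ replaced by each of the
two tests $\Psi+(2m+3)\Lambda(s^\pm)$, using common penalties. In the
completion, the inputs $s^\pm$ become main paths. The two resulting tests
therefore agree on transfers from plain inputs. Proposition~\ref{prop:double},
with $k=d$, gives the new maximum
\[
 (k+1)\max\Phi_{(\xi,1)}+\max\Phi_{(\xi,0)}.
\]
The remaining occurrences are now represented by their storage vertices, which
lie at site $0$.

In both cases, Remark~\ref{rem:form} shows that the new tests have the required
form, with one $\Psi$ and one family $(c_Y)$ for all $\xi$. So ($\dagger$)
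holds for $j-1$.

At $j=0$ we have a test whose maximum is at least $0$ exactly when the formula
is true. There are at most $d$ doubling steps, and each pair of paths
$L^+,L^-$ adds only $O(m)$ tapes and plain vertices. By \eqref{eq:size} and
Remark~\ref{rem:form}(d), the board and the test have polynomial size and are
computed in polynomial time. Writing the test in the form \eqref{eq:sim}, with
its constant moved to the threshold, completes the reduction.
\end{proof}

\begin{thebibliography}{9}

\bibitem{CTT}
G.~Chen, R.~Tao, and T.~Tao, \emph{Water transport on 3-spiders: Unbounded
lengths of shortest optimal strategies}, arXiv:2610.31499, 2026.

\bibitem{GHH}
J.~P. Gollin, K.~Hendrey, H.~Huang, T.~Huynh, B.~Mohar, S.~Oum, N.~Yang,
W.-H. Yu, and X.~Zhu, \emph{Sharing tea on a graph}, to appear in Combinatorial
Theory; arXiv:2405.15353.

\bibitem{Hag}
O.~H\"aggstr\"om, \emph{A pairwise averaging procedure with application to
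consensus formation in the Deffuant model}, Acta Appl. Math. \textbf{119}
(2012), 185--201.

\bibitem{HH}
O.~H\"aggstr\"om and T.~Hirscher, \emph{Water transport on graphs},
arXiv:1504.03978, 2015.

\bibitem{HSF}
M.~J. Hay, J.~Schiff, and N.~J. Fisch, \emph{On extreme points of the diffusion
polytope}, Physica A \textbf{473} (2017), 225--236.

\bibitem{SM}
L.~J. Stockmeyer and A.~R. Meyer, \emph{Word problems requiring exponential
time}, Proc. 5th ACM Symposium on Theory of Computing, 1973, 1--9.

\bibitem{TY}
T.~Tao and B.~Yang, \emph{A uniform bound on optimal strategy length in water
transport problem}, arXiv:2609.30932, 2026.

\bibitem{Vil}
T.~Vilkas, \emph{Water transport on finite graphs}, arXiv:2501.16911, 2025.

\end{thebibliography}

\end{document}
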